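\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exa}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\normalfont(\roman{enumi})}}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Lex}{\operatorname{Lex}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\Alg}{\operatorname{Alg}}
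\newcommand{\fp}{\operatorname{fp}}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\sq}{\mathcal{S}q}
\newcommand{\lin}{\mathcal{L}in}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\wt}{\widetilde}
\newcommand{\amod}{\text{\rm -mod}}
\newcommand{\proj}{\text{\rm -proj}}

\title{Square-zero extensions of abelian categories\\ as MacLane cohomology classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section*{Introduction.}

A square-zero extension of a ring need not be linear over any field. Already the simplest one, $\Z/p^2 \to \Z/p$, is not, and Hochschild cohomology does not see it. The remedy found by Jibladze and Pirashvili \cite{JP} is to regard bimodules as functors, and then to allow functors that are not additive. For a ring $R$ and a bimodule $M$, let $\I,\I(M):R\proj \to R\amod$ be the embedding of finitely generated projective modules and the functor $M \otimes_R -$. Then isomorphism classes of square-zero extensions of $R$ by $M$ are given by the second MacLane cohomology group:
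\begin{equation}\label{ring.eq}
\Sq(R,M) \cong \Ext^2_{\Fun(R\proj,R\amod)}(\I,\I(M)).
\end{equation}
The main theorem of Kaledin's paper \cite[Theorem 3.6]{Ka1} is a categorical construction of such a bijection. It is motivated by the problem, raised in the introduction to that paper, of obtaining the same correspondence for a general abelian or exact category. Candidates for the right-hand side were constructed in \cite{KL} and \cite{Ka2}, but both papers postpone deformation theory, and the argument of \cite{Ka1} relies on the free module $R$. As far as we know, the problem has remained open.

\medskip

It turns out that the correspondence holds for every abelian category. Let us say that an abelian category $\B$ is a {\em square-zero extension} of a small abelian category $\A$ if we are given an exact fully faithful functor $\A \to \B$, and every object of $\B$ is an extension of two objects of $\A$. We ask for nothing else: no base ring, no flatness, no adjoint functors, no projective or injective objects. The role of the bimodule is played by a left exact functor $N:\A \to \Ind(\A)$ canonically attached to $\B$. For any such functor $N$, we let
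\begin{equation}\label{H.eq}
H^\bullet(\A,N) = \Ext^\bullet_{\Fun(\A,\Ind(\A))}(N,\I),
\end{equation}
where $\I$ is the embedding, and the $\Ext$-groups are taken in the category of all functors. Theorem~\ref{main.thm} says that
\[
\{\text{square-zero extensions of $\A$ by $N$}\}/\text{equivalence} \;\cong\; H^2(\A,N).
\]
It also identifies autoequivalences of an extension with $H^1(\A,N)$, and automorphisms of the identity with $H^0(\A,N)$.

For an exact category $\E$, what gets extended is its category $\Lex(\E)$ of additive sheaves. We prove in Corollary~\ref{exact.corr} that for any right exact $M:\E \to \Lex(\E)$, the extensions are classified by $\Ext^2_{\Fun(\E,\Lex(\E))}(\I,M)$. For $\E=R\proj$, this gives back a bijection \eqref{ring.eq}.

One then wants to know what the remaining groups \eqref{H.eq} classify, and this can be answered in the same generality. For every $n \geq 1$, the group $H^{n+2}(\A,N)$ classifies the stable $\infty$-categories with a bounded $t$-structure and heart $\A$ that differ from $\D^b(\A)$ by a single layer $N$ placed in degree $n$ (Definition~\ref{level.def} and Theorem~\ref{high.thm}). Thus every cohomology group, with arbitrary coefficients, has a deformation-theoretic meaning.

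\medskip

The closest earlier results are those of Lowen and Van den Bergh \cite{LV1,LV2}. They treat flat deformations of abelian categories along a nilpotent extension of a commutative base ring. In particular, they classify flat first-order deformations over a field by $HH^2$; this is the linear version of the case $N=\I$ (see also \cite{Ka0}). We borrow from them the strategy of passing to ind-objects and then to injective objects. They point out that without flatness, a deformation of the category of vector spaces may fail to have enough injectives \cite[Example 6.17]{LV1}; such extensions are covered here because $N$ is allowed to take values in $\Ind(\A)$. Flat deformations of $t$-structures over a base were studied by means of derived injective objects in \cite{GLV,GLSV}, and we use that idea in Section~\ref{high.sec}. For ring spectra with two homotopy groups, the classification is due to Lazarev and to Dugger and Shipley (see \cite{DS}); it was generalized by Lurie \cite{HA}, whose theorem we use, and the Postnikov theory was recently extended to Malcev theories in \cite{BP}. We also use linear extensions of Baues and Wirsching \cite{BW}, Freyd's finitely presented functors \cite{Fr}, and simplicial resolutions as in \cite{JP}. What is new is the classification with arbitrary coefficients over an arbitrary abelian category, in all degrees.

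\medskip

The paper is organized as follows. Section~\ref{sq.sec} attaches the functor $N$ to an extension. In Section~\ref{inj.sec}, we show that an extension can be recovered from its injective ind-objects, and that these can be prescribed by an arbitrary cocycle. Section~\ref{coho.sec} compares the resulting cohomology with \eqref{H.eq}, and Section~\ref{main.sec} collects the consequences. Up to this point, ordinary homological algebra suffices. Higher degrees are treated in Section~\ref{high.sec}. There we only determine equivalence classes of extensions, and not their automorphisms. We do not discuss the multiplicative part of \cite{Ka1}.

\subsection*{Conventions.}

Smallness refers to a fixed universe, so it is no restriction on $\A$. When we consider functors defined on a large category, abelian groups and spectra are taken in a larger universe. The notation $\Fun$ stands for all functors, while left and right exact functors are always additive. A functor is {\em continuous} if it commutes with filtered colimits, and {\em accessible} if it commutes with $\kappa$-filtered colimits for some regular cardinal $\kappa$. The opposite of a category $\C$ is denoted by $\C^o$.

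\section{Square-zero extensions.}\label{sq.sec}

\subsection{Two-step objects.}

\begin{defn}\label{sq.def}
A {\em square-zero extension} of an abelian category $\A$ is an abelian category $\B$ with an exact fully faithful functor $i:\A \to \B$ such that every $E \in \B$ fits into an exact sequence
\begin{equation}\label{two.eq}
0 \to i(Y) \to E \to i(X) \to 0, \qquad X,Y \in \A.
\end{equation}
If $\A$ is small, we require $\B$ to be small.
\end{defn}

We usually identify $\A$ with its essential image.

\begin{exa}
A square-zero extension of rings gives an extension of module categories. A square-zero thickening of a noetherian scheme gives an extension of categories of coherent sheaves. A length category whose objects have Loewy length at most $2$ is an extension of its subcategory of semisimple objects.
\end{exa}

\begin{lemma}\label{two.le}
\begin{enumerate}
\item In a square-zero extension $\B$ of $\A$, the subcategory $\A$ is closed under subobjects and quotients.
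\item Let $\A$ be a full additive subcategory of an abelian category, closed under kernels and cokernels. Then so is the full subcategory $\A * \A$ of objects that admit a sequence \eqref{two.eq}. In particular, $\A * \A$ is a square-zero extension of $\A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $E \subset Z$ with $Z \in \A$, and choose \eqref{two.eq}. Then $Z/Y$ lies in $\A$, hence so does $Z/E = \Coker(X \to Z/Y)$, and so does $E = \Ker(Z \to Z/E)$.

(ii) Let $E'$ be an extension of $X' \in \A$ by $Y' \in \A$. For a map $g:X \to E'$ with $X \in \A$, put $K = \Ker(X \to X')$. Then $\Ker g = \Ker(K \to Y')$ lies in $\A$, and $\Coker g$ is an extension of $\Coker(X \to X')$ by $\Coker(K \to Y')$. Now take $f:E \to E'$ with $E$ as in \eqref{two.eq}. We have just seen that $E'/f(Y) \in \A * \A$, so the same argument applies to the induced map $g:X \to E'/f(Y)$. It remains to note that $\Coker f = \Coker g$, and $\Ker f$ is an extension of $\Ker g$ by $\Ker(f|_Y)$.
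\end{proof}

\subsection{Inductive completions.}

Let $\E$ be a small full additive subcategory that generates a Grothendieck category $\C$. For $Y \in \C$, we write $h_Y = \Hom(-,Y)|_\E$. By the Gabriel--Popescu theorem, $Y \mapsto h_Y$ embeds $\C$ fully into the category of additive functors $\E^o \to \Ab$, and the embedding has an exact left adjoint $a$.

In particular, this applies to a small abelian category $\A \subset \Ind(\A)$ (see \cite{KS}). The category $\Ind(\A)$ consists of left exact functors $\A^o \to \Ab$, and $a$ annihilates exactly those functors whose sections are all killed by epimorphisms in $\A$. The subcategory $\A$ consists of the finitely presented objects and is closed under extensions. If $E \to X$ is an epimorphism with $X \in \A$, there is a map $X' \to E$ with $X' \in \A$ such that $X' \to X$ is an epimorphism. A left exact functor $N:\A \to \Ind(\A)$ extends uniquely to a continuous left exact endofunctor of $\Ind(\A)$, which we also denote by $N$. The following is standard.

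\begin{lemma}\label{cont.le}
Let $F$ be a continuous left exact functor from $\Ind(\A)$ to a Grothendieck category. Then all the functors $R^kF$ are continuous, and $RF$ commutes with filtered colimits in $\D^{\geq 0}(\Ind(\A))$. This applies in particular to $F=\Hom(X,-)$, $X \in \A$.
\end{lemma}

\begin{proof}
Call $Y$ exact if $h_Y$ is an exact functor. Filtered colimits of injective objects are exact. If $Y$ is exact, any extension $E$ of an object $X \in \A$ by $Y$ splits: choose $X' \to E$ as above, extend the map $\Ker(X' \to X) \to Y$ to $X'$, and subtract. Hence any exact sequence $0 \to Y \to V \to Y' \to 0$ is a filtered colimit of split ones, and it stays exact after applying $F$ or $\Hom(X,-)$. Taking $V$ injective, we see that $R^1F(Y)=0$ and that $Y'$ is exact. Thus exact objects are $F$-acyclic. Applying a functorial injective resolution to a filtered diagram and passing to the colimit proves the first claim. The second follows by truncation.
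\end{proof}

\subsection{Coefficients.}

A square-zero extension $i:\C \to \C'$ of a Grothendieck category is a {\em Grothendieck extension} if $\C'$ is a Grothendieck category and $i$ preserves direct sums. Then $i$ has a right adjoint $i^!$. By Lemma~\ref{two.le}, $i^!E$ is the largest subobject of $E$ that lies in $\C$, and $E/i^!E$ also lies in $\C$. We put
\[
N_{\C'} = R^1i^! \circ i:\C \to \C.
\]
Since $i^! \circ i = \id$ is exact, the long exact sequence shows that $N_{\C'}$ is left exact. The functor $i^!$ preserves injectives, so the Grothendieck spectral sequence gives a functorial exact sequence
\begin{equation}\label{five.eq}
0 \to \Ext^1_\C(X,Y) \to \Ext^1_{\C'}(X,Y) \to \Hom(X,N_{\C'}Y) \to \Ext^2_\C(X,Y)
\end{equation}
for $X,Y \in \C$. All of this only uses that $i^!$ exists and $\C'$ has enough injectives.

\begin{lemma}\label{ind.le}
If $\B$ is a square-zero extension of a small abelian category $\A$, then $\Ind(\B)$ is a Grothendieck extension of $\Ind(\A)$, and $N_{\Ind(\B)}$ is continuous.
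\end{lemma}

\begin{proof}
The functor $\Ind(i)$ is exact, fully faithful and continuous. For $E \in \B$, the subobjects $Y \subset E$ that lie in $\A$ form a directed set, by Lemma~\ref{two.le}. Their union $t(E) \in \Ind(\A)$ is functorial in $E$. Since $E/Y \in \A$ for all large enough $Y$, we also have $E/t(E) \in \Ind(\A)$. Passing to filtered colimits gives \eqref{two.eq} for any object of $\Ind(\B)$. Finally, $\Hom(X,i^!E)=\Hom(X,E)$ for $X \in \A$, so $i^!$ is continuous, and Lemma~\ref{cont.le} applies.
\end{proof}

We denote by $N_\B:\A \to \Ind(\A)$ the restriction of $N_{\Ind(\B)}$. Applying $a$ to \eqref{five.eq} gives a more direct description:
\begin{equation}\label{N.eq}
N_\B(Y) = a\bigl(\Ext^1_\B(-,Y)|_\A\bigr).
\end{equation}

\begin{defn}
Let $N:\A \to \Ind(\A)$ be left exact. A {\em square-zero extension of $\A$ by $N$} is a square-zero extension $\B$ with an isomorphism $\nu:N_\B \cong N$. These form a $2$-groupoid $\sq(\A,N)$. A morphism is an equivalence $F:\B_1 \to \B_2$ with an isomorphism $\theta:F \circ i_1 \cong i_2$ such that the induced isomorphism $N_{\B_1} \cong N_{\B_2}$ commutes with $\nu$. A $2$-morphism is an isomorphism of functors that commutes with $\theta$.

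For a Grothendieck category $\C$ and a left exact $N:\C \to \C$, the $2$-groupoid $\sq^{G}(\C,N)$ of Grothendieck extensions is defined in the same way.
\end{defn}

\section{Injective objects.}\label{inj.sec}

\subsection{Linear extensions.}

For a category $\X$ and a functor $P:\X^o \times \X \to \Ab$, we denote by $H^\bullet(\X,P)$ the cohomology of the bar complex with terms $\prod_{x_0 \to \dots \to x_k}P(x_0,x_k)$. The cochains are not required to be additive. Equivalently,
\begin{equation}\label{bar.eq}
H^\bullet(\X,P) = \Ext^\bullet_{\Fun(\X^o \times \X,\Ab)}(\Z[\Hom],P),
\end{equation}
where $\Z[-]$ is the free abelian group on a set. We use the same notation when $P$ is a complex bounded from below.

Assume that $\J$ is an additive category and $P$ is additive in each variable. A {\em linear extension} of $\J$ by $P$ is a full and essentially surjective additive functor $q:\J' \to \J$ from an additive category, whose kernel is an ideal of square zero, together with an isomorphism of bimodules between this kernel and $P$. Linear extensions form a $2$-groupoid $\lin(\J,P)$. Its morphisms are equivalences $F$ with an isomorphism $q_2 \circ F \cong q_1$ that induce the identity on $P$. The next lemma is essentially contained in \cite{BW,JP}.

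\begin{lemma}\label{lin.le}
We have $\pi_j\lin(\J,P) \cong H^{2-j}(\J,P)$ for $j=0,1,2$, at any base point.
\end{lemma}

\begin{proof}
Up to equivalence, we may assume that $q$ is bijective on objects. Lift each morphism $f$ to a morphism $s(f)$, with $s(\id)=\id$. Then $c(g,f)=s(g)s(f)-s(gf)$ is a normalized $2$-cocycle, and a change of $s$ changes it by an arbitrary normalized coboundary. The cocycle determines the category $\J'$: its morphisms are pairs $(f,b)$, $f:V \to W$, $b \in P(V,W)$, and
\[
(g,b')(f,b) = (gf,\,gb+b'f+c(g,f)).
\]
Addition of morphisms is determined by the underlying category.

Conversely, this formula defines a category $\J'$ for any normalized cocycle, and we have to check that it is additive. Since $P$ is biadditive, the zero object stays a zero object, and any liftings of the projections, resp.\ inclusions, turn $V \oplus W$ into a product, resp.\ a coproduct. The functor $q$ reflects isomorphisms. Therefore the maps from coproducts to products and the shear maps are invertible, so $\J'$ and $q$ are additive. The sum of two maps is their pairing followed by the codiagonal. Hence translating one summand by $b \in P(V,W)$ translates the sum by $b$, and this identifies the kernel of $q$ with $P$.

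An automorphism is isomorphic to one that fixes objects and commutes with $q$ strictly. It is then of the form $f \mapsto f+\delta(q(f))$ for a $1$-cocycle $\delta$. An isomorphism between two such automorphisms is of the form $\id+\eta$ for a $0$-cochain $\eta$ whose differential is the difference of the cocycles.
\end{proof}

\subsection{Reconstruction.}

Let $\C$ be a Grothendieck category, $\J \subset \C$ the subcategory of injective objects, and $N:\C \to \C$ a left exact functor. Put
\begin{equation}\label{P.eq}
P(V,W) = \Hom(NV,W), \qquad V,W \in \J.
\end{equation}
Denote by $\fp(\J)$ the category of finitely presented additive functors $\J \to \Ab$. By \cite{Fr}, sending $Y$ to $h^Y=\Hom(Y,-)|_\J$ is an equivalence $\C^o \cong \fp(\J)$, and this subcategory of additive functors is closed under kernels, cokernels and extensions. The same holds for any abelian category with enough injectives. Recall also that left exact functors on such a category, and maps between them, are determined by their restrictions to injective objects.

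Assume given $\C' \in \sq^G(\C,N)$, let $\J' \subset \C'$ consist of injective objects, and let $q:\J' \to \J$ be induced by $i^!$. For $\wt V \in \J'$ with $V=q(\wt V)$, the long exact sequence for $R^\bullet i^!$ identifies $\wt V/V$ with $NV$, so that we have
\begin{equation}\label{tilde.eq}
0 \to V \to \wt V \to NV \to 0.
\end{equation}
If $V \in \J$ and $\wt V$ is its injective hull in $\C'$, then $i^!\wt V$ is an essential extension of $V$ and thus equals $V$. So $q$ is essentially surjective. It is full because objects of $\J'$ are injective. By \eqref{tilde.eq}, its kernel on $\Hom(\wt V,\wt W)$ is $\Hom(NV,\wt W)=P(V,W)$, and it has square zero. Thus $\J'$ is a linear extension.

\begin{prop}\label{inj.prop}
If $N$ is accessible, this construction is an equivalence of $2$-groupoids $\sq^G(\C,N) \cong \lin(\J,P)$.
\end{prop}

\begin{proof}
Since $\C'^o \cong \fp(\J')$, equivalences $F:\C'_1 \to \C'_2$ and their isomorphisms correspond to those between $\J'_1$ and $\J'_2$. By adjunction, isomorphisms $F \circ i_1 \cong i_2$ correspond to isomorphisms $i_2^! \circ F \cong i_1^!$, and these correspond to their restrictions to $\J_1'$. By \eqref{tilde.eq}, the induced automorphism of $N$ is trivial if and only if the induced automorphism of $P$ is. So it remains to realize a given linear extension $q:\J' \to \J$.

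{\em Step 1: the abelian category.} Composition with $q$ is an exact fully faithful functor $q^*$ between the categories of additive functors to $\Ab$. For $\wt V \in \J'$ with image $V$, we have an exact sequence
\begin{equation}\label{rep.eq}
0 \to q^*h^{NV} \to \Hom(\wt V,-) \to q^*h^V \to 0.
\end{equation}
An embedding of $NV$ into some $W=q(\wt W)$ makes $q^*h^{NV}$ a quotient of $\Hom(\wt W,-)$. Therefore $q^*h^V$ is finitely presented. Taking cokernels and extensions, we see that $q^*\fp(\J) * q^*\fp(\J)$ is contained in $\fp(\J')$. The opposite inclusion follows from \eqref{rep.eq} and Lemma~\ref{two.le}~(ii). Thus $\C'=\fp(\J')^o$ is a square-zero extension of $\C$.

Idempotents split in $\J'$, since they split in $\J$ and the kernel of $q$ is nilpotent. Hence $\C'$ has enough injectives, and these are exactly the objects of $\J'$. The left adjoint of $q^*$ sends $\Hom(\wt V,-)$ to $h^V$, so it preserves finitely presented functors. It gives a right adjoint $i^!$ that restricts to $q$. Then \eqref{rep.eq} becomes \eqref{tilde.eq} and provides an isomorphism $N_{\C'} \cong N$ on $\J$, hence on $\C$. The associated linear extension is $\J'$. We have to show that $\C'$ is a Grothendieck category.

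{\em Step 2: direct sums.} For objects $X_\alpha \in \C$, applying $i^!$ to an injective resolution of $F \in \C'$ shows that
\[
\textstyle \Ext^k_{\C'}(\bigoplus X_\alpha,F) = \prod\Ext^k_{\C'}(X_\alpha,F).
\]
Given extensions $E_\alpha$ of $X_\alpha$ by $Y_\alpha \in \C$, we therefore obtain an extension $E$ of $\bigoplus X_\alpha$ by $\bigoplus Y_\alpha$ that receives maps of extensions from all the $E_\alpha$. By the five lemma, $\Hom(E,F)=\prod\Hom(E_\alpha,F)$. So direct sums exist. They are exact because $\C'$ has enough injectives, and $i$ preserves them because it is a left adjoint.

{\em Step 3: filtered colimits.} For a filtered diagram $E_\alpha$, consider the complex with terms $\bigoplus_{\alpha_0 \to \dots \to \alpha_k}E_{\alpha_0}$. It is an exact functor of the diagram, and its homology in degree $0$ is the colimit. For a diagram in $\C$, the higher homology vanishes. Any diagram is an extension of two diagrams in $\C$, namely $i^!E_\alpha$ and $E_\alpha/i^!E_\alpha$. So the higher homology always vanishes, and filtered colimits are exact.

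{\em Step 4: generators.} Let $G$ be a generator of $\C$. The functors $\Ext^k_\C(G,-)$ are accessible, since $\C$ has an accessible functorial injective resolution. By \eqref{five.eq}, the restriction of $\Ext^1_{\C'}(G,-)$ to $\C$ commutes with $\kappa$-filtered colimits for some $\kappa$. Enlarging $\kappa$, we may assume that $\C$ is locally $\kappa$-presentable. For any $E$ as in \eqref{two.eq} and any map $G \to X$, the induced extension of $G$ by $Y$ then comes from a map $Y_0 \to Y$ with $\kappa$-presentable $Y_0$. Thus extensions of $G$ by $\kappa$-presentable objects of $\C$, including $0$, form a set of generators of $\C'$.
\end{proof}

\subsection{Finitely presented objects.}

\begin{prop}\label{fp.prop}
For any small abelian category $\A$ and left exact functor $N:\A \to \Ind(\A)$, sending $\B$ to $\Ind(\B)$ is an equivalence $\sq(\A,N) \cong \sq^G(\Ind(\A),N)$.
\end{prop}

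\begin{proof}
The $2$-functor is well-defined by Lemma~\ref{ind.le}. It is fully faithful because $\B$ consists of the finitely presented objects of $\Ind(\B)$, and all the functors involved are continuous.

Let $\C'$ be a Grothendieck extension of $\C=\Ind(\A)$ by $N$, and put $\B=\A * \A \subset \C'$. By Lemma~\ref{two.le}, this is a square-zero extension of $\A$, closed under kernels and cokernels in $\C'$. To prove that $\C' \cong \Ind(\B)$, it is enough to check that $\B$ generates $\C'$ and consists of finitely presented objects.

Fix $X \in \A$. By Lemma~\ref{cont.le}, the first, third and fourth terms of \eqref{five.eq} are continuous in $Y \in \C$. Hence so is $\Ext^1_{\C'}(X,Y)$, and the argument of Step 4 above shows that $\B$ generates $\C'$. For a filtered diagram $F_\alpha$ in $\C'$, put $Y_\alpha=i^!F_\alpha$ and $Z_\alpha=F_\alpha/Y_\alpha$. The five lemma applied to
\[
0 \to \Hom(X,Y_\alpha) \to \Hom(X,F_\alpha) \to \Hom(X,Z_\alpha) \to \Ext^1_{\C'}(X,Y_\alpha)
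\]
shows that $X$ is finitely presented in $\C'$. It follows that the map
\[
\colim\Ext^1_{\C'}(X,F_\alpha) \to \Ext^1_{\C'}(X,\colim F_\alpha)
\]
is injective, because a splitting of a colimit of extensions of $X$ factors through one of them. Another application of the five lemma shows that any extension of $X$ by an object of $\A$ is finitely presented.
\end{proof}

\section{Cohomology.}\label{coho.sec}

\subsection{Bifunctors.}

We keep the notation $\C$, $\J$, $N$, $P$ of \eqref{P.eq}. The group $H^\bullet(\J,P)$ involves only injective objects, while \eqref{H.eq} may involve none. We compare both with a group in which the two variables are independent. Fix a functorial injective resolution $Y \to K^\bullet(Y)$ on $\C$, not necessarily additive, and put
\[
\R(X,Y) = \Hom(X,K^\bullet(Y)), \qquad D(X,Y) = \Hom(X,NY).
\]
For any full subcategories $\X,\Y \subset \C$, let
\[
\HH^\bullet(\X,\Y) = \Ext^\bullet_{\Fun(\X^o \times \Y,\Ab)}(\Z[D],\R).
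\]

We will use three standard facts on derived Kan extensions along a functor $u$. The left one sends the projective functor $\Z[\Hom(x,-)]$ to $\Z[\Hom(u(x),-)]$. The right one sends $F$ to the complex whose value at $y$ is $\RHom(\Z[\Hom(y,u(-))],F)$. For a bifunctor, a derived Kan extension in one variable is computed separately for each value of the other.

\begin{lemma}\label{bi.le}
\begin{enumerate}
\item For a small category $\X$ and functors $F,G:\X \to \C$, we have $\Ext^\bullet_{\Fun(\X,\C)}(F,G) \cong H^\bullet(\X,\R(F-,G-))$.
\item We have $\HH^\bullet(\C,\Y) \cong H^\bullet(\Y,\R(N-,-))$.
\item If $N$ has a left adjoint $M$, then $\HH^\bullet(\X,\C) \cong H^\bullet(\X,\R(-,M-))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If a functor $G'$ takes injective values, then the cobar complex $x \mapsto \prod_{x \to x_0 \to \dots \to x_k}G'(x_k)$ is its injective resolution in $\Fun(\X,\C)$. Apply this to the terms of $K^\bullet \circ G$, and take maps from $F$.

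(ii) The derived left Kan extension of the bifunctor $\Z[\Hom_\Y]$ along $N:\Y \to \C$ in the first variable is $\Z[\Hom(-,N-)]=\Z[D]$. The claim follows from \eqref{bar.eq} by adjunction.

(iii) Likewise, extending $\Z[\Hom_\X]$ along $M$ in the second variable gives $\Z[\Hom(M-,-)] \cong \Z[D]$.
\end{proof}

\subsection{Restriction.}

\begin{lemma}\label{res.le}
The following restriction maps are isomorphisms:
\begin{enumerate}
\item $\HH^\bullet(\X,\C) \to \HH^\bullet(\X,\J)$, for any $\X$;
\item $\HH^\bullet(\C,\Y) \to \HH^\bullet(\E,\Y)$, for any $\Y$ and any small full additive subcategory $\E$ that generates $\C$;
\item $\HH^\bullet(\A,\C) \to \HH^\bullet(\A,\A)$, if $\C=\Ind(\A)$ and $N$ is continuous.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) It suffices to show that $\R(X,-)$ is the derived right Kan extension of its restriction to $\J$. The Dold--Kan equivalence turns an injective resolution of $Y \in \C$ into a coaugmented cosimplicial object $Y \to V^\bullet$ with terms in $\J$. For any $W \in \J$, the simplicial set $\Hom(V^\bullet,W)$ is weakly equivalent to the discrete set $\Hom(Y,W)$. Hence $\Z[h^{V^\bullet}]$ is a projective resolution of $\Z[h^Y]$ in $\Fun(\J,\Ab)$, and the value of the Kan extension at $Y$ is the total complex of $\R(X,V^\bullet)$. The map from $\R(X,Y)$ to this complex is a quasiisomorphism, because $K^\bullet(Y)$ and the total complex of $K^\bullet(V^\bullet)$ are both injective resolutions of $Y$.

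(ii) Now we show that $\R(-,Y)$ is the derived right Kan extension of its restriction to $\E^o$. It suffices to treat $\Hom(-,W)$ for injective $W$. That is, we need to prove that for any $X \in \C$, the natural map
\begin{equation}\label{dens.eq}
\Hom(X,W) \to \RHom_{\Fun(\E^o,\Ab)}(\Z[h_X],h_W)
\end{equation}
is a quasiisomorphism. Consider first a direct sum $Q=\bigoplus h_{X_\alpha}$ with $X_\alpha \in \E$. Since $\E$ is additive, $\Z[Q]$ is a filtered colimit of the projective functors $\Z[h_{X_S}]$, where $X_S$ runs over the finite subsums of $\bigoplus X_\alpha$. As $W$ is injective and filtered colimits in $\C$ are exact, we get
\[
\RHom(\Z[Q],h_W) \cong R\!\lim\nolimits_S\Hom(X_S,W) \cong \Hom(a(Q),W).
\]
Choose a resolution of the additive functor $h_X$ by such direct sums, and let $Q_\bullet$ be the corresponding simplicial object. Then $\Z[Q_\bullet]$ is a resolution of $\Z[h_X]$, so the target of \eqref{dens.eq} is $\Hom(a(Q_\bullet),W)$. Since $a$ is exact, $a(Q_\bullet)$ is a resolution of $X$, and we are done.

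(iii) For $X \in \A$, the functor $\Z[D(X,-)]$ is continuous. The categories of objects of $\A$ over a given ind-object are filtered. Therefore this functor is the derived left Kan extension of its restriction to $\A$.
\end{proof}

\begin{prop}\label{comp.prop}
\begin{enumerate}
\item If $\C=\Ind(\A)$ and $N$ is continuous, then $H^\bullet(\J,P) \cong H^\bullet(\A,N)$.
\item If $N$ has a left adjoint $M$, and $\E \subset \C$ is a small full additive generating subcategory with the embedding $\I$, then
\[
H^\bullet(\J,P) \cong \Ext^\bullet_{\Fun(\E,\C)}(\I,M|_\E).
\]
\end{enumerate}
\end{prop}

\begin{proof}
On $\J^o \times \J$, the complex $\R(N-,-)$ is quasiisomorphic to $P$. So Lemma~\ref{bi.le}~(ii) and Lemma~\ref{res.le}~(i) give $H^\bullet(\J,P) \cong \HH^\bullet(\C,\J) \cong \HH^\bullet(\C,\C)$. In case (i), Lemma~\ref{res.le} further gives
\[
\HH^\bullet(\C,\C) \cong \HH^\bullet(\A,\C) \cong \HH^\bullet(\A,\A) \cong \HH^\bullet(\C,\A),
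\]
and the last group is \eqref{H.eq} by Lemma~\ref{bi.le}~(i),~(ii). In case (ii), we have $\HH^\bullet(\C,\C) \cong \HH^\bullet(\E,\C)$, and we apply Lemma~\ref{bi.le}~(i),~(iii).
\end{proof}

\begin{remark}
In \cite{Ka2}, $\Ext$-groups are computed in a subcategory of non-additive sheaves in $\Fun(\A,\Ind(\A))$. The result is again \eqref{H.eq}. Indeed, the associated sheaf functor is exact, $N$ is a sheaf, and the exact functor $\I$ is acyclic for the embedding of sheaves into all functors, by the description of the derived functors of this embedding given there.
\end{remark}

\section{The classification.}\label{main.sec}

\subsection{Abelian categories.}

\begin{theorem}\label{main.thm}
Let $\A$ be any small abelian category, and let $N:\A \to \Ind(\A)$ be any left exact functor. Then equivalence classes of square-zero extensions of $\A$ by $N$ are in canonical bijection with
\[
H^2(\A,N) = \Ext^2_{\Fun(\A,\Ind(\A))}(N,\I).
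\]
Moreover, at any base point, we have $\pi_1\sq(\A,N) \cong H^1(\A,N)$ and $\pi_2\sq(\A,N) \cong H^0(\A,N)$.
\end{theorem}

\begin{proof}
Propositions~\ref{fp.prop} and~\ref{inj.prop} give $\sq(\A,N) \cong \lin(\J,P)$, where $\J$ consists of the injective objects of $\Ind(\A)$. Apply Lemma~\ref{lin.le} and Proposition~\ref{comp.prop}~(i).
\end{proof}

The hypothesis on $N$ cannot be weakened, since $N_\B$ is always left exact. Conversely, every $\B$ of Definition~\ref{sq.def} is an extension by $N_\B$, so the theorem accounts for all of them.

\begin{remark}
Assume that $\A \subset \B$ is an exact full embedding, and every object of $\B$ has a filtration of length at most $2^m$ with quotients in $\A$. Iterating Lemma~\ref{two.le}~(ii) presents $\B$ as a tower of $m$ square-zero extensions. So all such $\B$ are built from $\A$ by successive choices of a left exact functor and a class in $H^2$.
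\end{remark}

\subsection{Exact categories.}

\begin{theorem}\label{groth.thm}
Let $\C$ be a Grothendieck category, $M:\C \to \C$ a functor with a right adjoint $N$, and $\E \subset \C$ a small full additive generating subcategory. Then
\[
\pi_j\sq^G(\C,N) \cong \Ext^{2-j}_{\Fun(\E,\C)}(\I,M|_\E), \qquad j=0,1,2.
\]
\end{theorem}

\begin{proof}
Being a right adjoint between Grothendieck categories, $N$ is left exact and accessible. Combine Proposition~\ref{inj.prop}, Lemma~\ref{lin.le} and Proposition~\ref{comp.prop}~(ii).
\end{proof}

A small exact category $\E$ is a full generating subcategory of the Grothendieck category $\Lex(\E)$ of left exact functors $\E^o \to \Ab$ (see \cite{KL}). A right exact functor $M:\E \to \Lex(\E)$ defines an endofunctor $N$ of $\Lex(\E)$ by $N(Y)=\Hom(M-,Y)$. It is accessible and preserves limits, so it has a left adjoint, and this adjoint extends $M$. We call Grothendieck extensions by $N$ simply {\em extensions by $M$}.

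\begin{corr}\label{exact.corr}
For any small exact category $\E$ and any right exact functor $M:\E \to \Lex(\E)$, equivalence classes of extensions of $\Lex(\E)$ by $M$ are in bijection with $\Ext^2_{\Fun(\E,\Lex(\E))}(\I,M)$.\qed
\end{corr}

\subsection{Rings.}

Take $\E=R\proj$ and the functor $\I(M)$ for a bimodule $M$. Then $\Lex(\E)=R\amod$ and $N=\Hom_R(M,-)$, and the group in Corollary~\ref{exact.corr} is the right-hand side of \eqref{ring.eq}. To deduce \eqref{ring.eq}, it remains to identify the left-hand side.

\begin{lemma}
Sending $R'$ to $R'\amod$ is a bijection from $\Sq(R,M)$ to $\pi_0\sq^G(R\amod,N)$.
\end{lemma}

\begin{proof}
For $R'\amod$, we have $R^1i^!(Y)=\Ext^1_{R'}(R,Y) \cong \Hom_R(M,Y)$, so the map is defined. Conversely, let $\C'$ be any extension. By \eqref{five.eq}, we have $\Ext^1_{\C'}(R,Y) \cong \Hom_R(M,Y)$ for $Y \in R\amod$, naturally in $Y$ and $R$-linearly. Let $Q$ be the extension of $R$ by $M$ that corresponds to $\id_M$. Then every extension of $R$ by $Y$ is a pushout of $Q$, and $\Hom(Q,Y)=\Hom(R,Y)=Y$. In particular, $\Hom(Q,M) \subset \End(Q)$ has square zero.

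We claim that $Q$ is projective. Given an epimorphism $F \to Q$, let $Y=i^!F \cap \Ker(F \to R)$. Then $F/Y$ lies in $R\amod$, so $F/Y \to R$ splits. The preimage in $F$ of a splitting is an extension of $R$ by $Y$, and we obtain a map $Q \to F$ over $R$. The composition $Q \to F \to Q$ is the identity modulo $\Hom(Q,M)$, so it is invertible.

The exact functor $\Hom(Q,-)$ restricts to the forgetful functor on $R\amod$. By \eqref{two.eq}, it is faithful and preserves direct sums. Hence $\C' \cong R'\amod$, where $R'=\End(Q)^o$ is a square-zero extension of $R$ by $M$. The extension $Q$ both determines and is determined by $\nu$, and for $R'\amod$ it is $R'$ itself. So the two constructions are mutually inverse.
\end{proof}

\section{Higher degrees.}\label{high.sec}

\subsection{Extensions of level $n$.}

Fix a small abelian category $\A$ and an integer $n \geq 1$. Put $\C=\Ind(\A)$, and let $\J \subset \C$ consist of injective objects. We index $t$-structures cohomologically, and write $[-,-]$ for homotopy classes of maps.

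\begin{defn}\label{level.def}
A {\em square-zero extension of $\A$ of level $n$} is a small stable $\infty$-category $\T$ with a bounded $t$-structure and an identification of its heart with $\A$, such that
\begin{enumerate}
\item for $X,Y \in \A$ and $1 \leq k \leq n$, any class in $[X,Y[k]]$ is killed by an epimorphism $X' \to X$ in $\A$, and
\item any $E \in \T^{\geq 0}$ admits a map to an object of $\T^{[0,n]}$ that is injective on $H^0$.
\end{enumerate}
For such a $\T$, we define $N_\T:\A \to \C$ by $N_\T(Y)=a([-,Y[n+1]]|_\A)$.
\end{defn}

The last formula is the analog of \eqref{N.eq}. There is also an analog of \eqref{tilde.eq}, which explains the definition. Let $\T$ have any bounded $t$-structure with heart $\A$. Then $\Ind(\T)$ has an induced $t$-structure with heart $\C$ and continuous truncation functors \cite[Proposition 2.13]{AGH}. For $V \in \J$, the functor $\Hom(H^0(-),V)$ on $\Ind(\T)$ is cohomological and turns sums into products. By Brown representability, there is an object $\wt V \in \Ind(\T)^{\geq 0}$ with $H^0(\wt V)=V$ such that $H^0$ induces a bijection
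\begin{equation}\label{brown.eq}
[E,\wt V] \cong \Hom(H^0(E),V), \qquad E \in \Ind(\T).
\end{equation}
These are the derived injectives of \cite{GLV}.

\begin{lemma}\label{level.le}
The category $\T$ is of level $n$ if and only if $H^k(\wt V)=0$ for all $V \in \J$ and $k \neq 0,n$. In this case $N_\T$ is left exact, and its continuous extension satisfies $N_\T(V) \cong H^n(\wt V)$, naturally in $V$.
\end{lemma}

\begin{proof}
The functors $F^k(E)=a([-,E[k]]|_\A)$ form a continuous cohomological functor from $\Ind(\T)$ to $\C$. For $E \in \Ind(\T)^{\geq m}$, we have $F^k(E)=0$ if $k<m$, and $F^m(E)=H^m(E)$. By \eqref{brown.eq}, $F^k(\wt V)=0$ for $k \neq 0$.

Let $m \geq 1$, and assume that $H^k(\wt V)=0$ for $0<k<m$ and all $V$. The triangle $V \to \wt V \to \tau^{\geq m}\wt V$ shows that $F^k(V)=0$ for $1 \leq k \leq m$, and $F^{m+1}(V) \cong H^m(\wt V)$. Embedding objects into injectives, we see by induction on $k$ that $F^1,\dots,F^m$ vanish on $\C$. Thus $F^{m+1}$ is left exact on $\C$, and it vanishes if and only if all the objects $H^m(\wt V)$ do. By continuity, Definition~\ref{level.def}~(i) means that $F^1,\dots,F^n$ vanish on $\C$. By induction on $m$, it is therefore equivalent to the vanishing of $H^k(\wt V)$ for $0<k<n$. Taking $m=n$ gives the claims about $N_\T$.

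If $H^k(\wt V)=0$ for $k>n$, then $\wt V$ is a filtered colimit of objects of $\T^{[0,n]}$. Given $E \in \T^{\geq 0}$, embed $H^0(E)$ into some $V$, and factor the map $E \to \wt V$ through one of these objects. This proves Definition~\ref{level.def}~(ii). Conversely, if that condition holds, then by \eqref{brown.eq} any map from $E \in \T^{\geq 0}$ to $\wt V$ factors through an object of $\T^{[0,n]}$. Since $\wt V$ is a filtered colimit of such $E$, we get $H^k(\wt V)=0$ for $k>n$.
\end{proof}

For a left exact $N:\A \to \C$, consider pairs of an extension $\T$ of level $n$ and an isomorphism $\nu:N_\T \cong N$. Two pairs are equivalent if there is a $t$-exact equivalence, together with an isomorphism between the induced endofunctor of $\A$ and the identity, that commutes with $\nu$. We denote the set of equivalence classes by $\Sq_n(\A,N)$.

\begin{theorem}\label{high.thm}
For any small abelian category $\A$, any left exact functor $N:\A \to \Ind(\A)$ and any $n \geq 1$, there is a canonical bijection
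\[
\Sq_n(\A,N) \cong H^{n+2}(\A,N).
\]
\end{theorem}

\subsection{Algebras.}

Let $O$ be a set of representatives of the isomorphism classes in $\J$. Spectral categories with object set $O$ are algebras in the monoidal $\infty$-category of $O \times O$-matrices of spectra. We treat $\J$ as a discrete algebra, and $P$ of \eqref{P.eq} as a discrete bimodule over it. Denote by $\Alg_n(\J,P)$ the set of equivalence classes of algebras $\J'$ with $\pi_k\J'=0$ for $k \neq 0,n$, equipped with an isomorphism of algebras $\pi_0\J' \cong \J$ and an isomorphism of bimodules $\pi_n\J' \cong P$.

\begin{lemma}\label{alg.le}
We have $\Alg_n(\J,P) \cong H^{n+2}(\J,P)$.
\end{lemma}

\begin{proof}
We use \cite[Theorems 7.4.1.26 and 7.3.5.1]{HA}, which apply to any presentable stable monoidal $\infty$-category with a compatible $t$-structure. They say that such algebras $\J'$ are classified by homotopy classes of bimodule maps $L \to P[n+1]$, where $L$ is the fiber of the multiplication $\J \otimes \J \to \J$. The bimodule $\J \otimes \J$ is free on the unit, so $\Ext^k(\J \otimes \J,P)=0$ for $k \neq 0$. Hence the classifying group is $\Ext^{n+2}(\J,P)$, computed in spectral bimodules.

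That this group is $H^{n+2}(\J,P)$ goes back to \cite{PW}; we recall the reason. Spectral bimodules form the full subcategory of biadditive functors among all functors from $\J^o \times \J$ to spectra. By the Yoneda lemma in the first variable, the map from $\Sigma^\infty_+\Hom$ to the diagonal bimodule induces an equivalence on maps into any biadditive functor. Maps from $\Sigma^\infty_+\Hom$ to $P$ are computed by the bar complex.
\end{proof}

Assume given $(\T,\nu)$ of level $n$. The mapping spectra between the objects $\wt V$, $V \in O$, form an algebra $\J'(\T)$, and \eqref{brown.eq} gives
\begin{equation}\label{pi.eq}
\pi_k\RHom(\wt V,\wt W) \cong \Hom(H^k(\wt V),W).
\end{equation}
By Lemma~\ref{level.le}, this is an element of $\Alg_n(\J,P)$. It does not depend on choices, since $\wt V$ is unique up to an equivalence that induces the identity on $V$. We obtain a map
\begin{equation}\label{map.eq}
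\Sq_n(\A,N) \to \Alg_n(\J,P).
\end{equation}

\subsection{Modules.}

To go back, fix an algebra $\J'$ as above. Consider the covariant $\J'$-modules $F$ such that $\pi_kF \in \fp(\J)$ for all $k$, and $\pi_kF=0$ for $k \ll 0$. They form a stable subcategory; let $\Ss$ be its opposite. It has a $t$-structure with heart $\C$, for which $H^k(E)=Y$ means that the module corresponding to $E$ has $\pi_k=h^Y$. The free module on $V \in O$ has $\pi_0=h^V$ and $\pi_n=h^{NV}$. It gives an object $\wt V \in \Ss$ that satisfies \eqref{brown.eq} for all $E \in \Ss$, and whose only cohomology objects are $H^0(\wt V)=V$ and $H^n(\wt V)=NV$.

The same construction applied to $\J$ itself gives $\D^+(\C)$. The functor $P \otimes_\J -$ sends $h^V$ to $h^{NV}$, so it corresponds to the derived functor $RN$. Restriction of scalars along $\J' \to \J$ is a $t$-exact functor $i:\D^+(\C) \to \Ss$ that is the identity on hearts.

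Extension of scalars preserves our conditions on modules. Indeed, the lowest homotopy group of such a module $F$ is a quotient of some $h^V$. Killing it by a free module and repeating, we find for any $m$ a map to $F$ from a finite cell module with $m$-connective cofiber. Extension of scalars preserves both finite cell modules and connectivity. Thus it defines a left $t$-exact right adjoint $i^!:\Ss \to \D^+(\C)$ to $i$.

We have a fiber sequence of $\J'$-bimodules $P[n] \to \J' \to \J$. The bimodule $P$ is discrete, hence restricted from $\J$, so that $P \otimes_{\J'}F \cong P \otimes_\J (\J \otimes_{\J'}F)$. Tensoring the sequence with $F$ and passing to the opposite category, we get a functorial fiber sequence
\begin{equation}\label{rec.eq}
i(i^!E) \to E \to i(RN(i^!E))[-n], \qquad E \in \Ss.
\end{equation}
It replaces \eqref{five.eq} in the following key step.

\begin{lemma}\label{key.le}
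For any $X \in \A$ and any integer $k$, the functor $Y \mapsto [X,Y[k]]$ on the heart $\C \subset \Ss$ is continuous.
\end{lemma}

\begin{proof}
Let $Y=\colim Y_\alpha$ be a filtered colimit in $\C$, and let $\Delta \in \D^+(\C)$ be the cone of the map
\[
\colim i^!(iY_\alpha) \to i^!(iY).
\]
The colimit is taken in $\D^{\geq 0}(\C)$. It is preserved by the left adjoint $i$, and by $RN$ thanks to Lemma~\ref{cont.le}. We also have $\colim iY_\alpha \cong iY$. Comparing the colimit of the sequences \eqref{rec.eq} for $iY_\alpha$ with the sequence for $iY$, we obtain
\[
i(\Delta) \cong i(RN(\Delta))[-n-1].
\]
If $\Delta \in \D^{\geq m}(\C)$, the right-hand side has no cohomology in degrees $\leq m+n$, so $\Delta \in \D^{\geq m+1}(\C)$. Therefore $\Delta=0$. It remains to note that $[X,Y[k]]=\Ext^k_\C(X,i^!(iY))$, and to apply Lemma~\ref{cont.le} to $\Hom(X,-)$.
\end{proof}

\subsection{The inverse map.}

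\begin{proof}[Proof of Theorem~\ref{high.thm}]
By Lemma~\ref{alg.le} and Proposition~\ref{comp.prop}~(i), it suffices to invert \eqref{map.eq}. Given $\J'$, let $\T(\J') \subset \Ss$ consist of the bounded objects with cohomology in $\A$. This is a stable category with a bounded $t$-structure and heart $\A$. It is essentially small, since $[X,E]=[X,i^!E]$ is small for $X \in \A$ and $E \in \Ss$.

Consider the restricted Yoneda functor $\Phi:\Ss \to \Ind(\T(\J'))$. It is exact and is the identity on $\T(\J')$. By Lemma~\ref{key.le}, it commutes with filtered colimits of objects of the heart. So it restricts to the identity of $\C$, and it commutes with $H^k$ on bounded objects. The object $\Phi(\wt V)$ has $H^0=V$ and satisfies \eqref{brown.eq} for compact $E$. Hence its canonical map to the derived injective attached to $V$ is an equivalence. By Lemma~\ref{level.le}, $\T(\J')$ is then of level $n$, and we get an isomorphism $N_{\T(\J')} \cong N$ on $\J$, thus on $\C$. Moreover, $\Phi$ induces a map of algebras $\J' \to \J'(\T(\J'))$. The formula \eqref{pi.eq} holds on both sides, so this map is an equivalence that induces the identity on $\J$ and $P$.

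Conversely, start with $(\T,\nu)$ and put $\J'=\J'(\T)$. Send an object $E \in \Ind(\T)$ bounded from below to the $\J'$-module $V \mapsto \RHom(E,\wt V)$. By \eqref{brown.eq}, this defines an exact functor $\Theta$ to $\Ss$ that commutes with $H^k$ and sends $\wt V$ to $\wt V$. For $E \in \T^{\leq r}$ and $E' \in \Ind(\T)^{\geq m}$, let $Z(E')$ be the cone of the map
\[
\RHom(E,E') \to \RHom(\Theta E,\Theta E').
\]
It has no cohomology in degrees $<m-r-1$, and $Z(\wt V)=0$ by \eqref{brown.eq}. An embedding $H^m(E') \subset V$ gives a map $E' \to \wt V[-m]$ whose fiber $E''$ lies in $\Ind(\T)^{\geq m+1}$, and $Z(E'') \cong Z(E')$. Thus we can make $m$ arbitrarily large, and $Z(E')=0$.

It follows that $\Theta$ is fully faithful on $\T$. The image contains $\A$ and is closed under cones and shifts, so $\Theta:\T \to \T(\J')$ is an equivalence. The same vanishing shows that $\Phi \circ \Theta$ is the induced equivalence of ind-completions on objects bounded from below. On both sides, $\nu$ is given by the identification $H^n(\wt V) \cong NV$, so $\Theta$ commutes with $\nu$. Thus $\J' \mapsto \T(\J')$ is inverse to \eqref{map.eq}.
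\end{proof}

\end{document}
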